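# Stack and sweep: a short proof of near-linear time swap rounding for spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekuri, Quanrud and Torres showed that a point $x$ of the spanning tree polytope can be rounded, in $\tilde O(m/\varepsilon^2)$ time, to a random spanning tree whose edges are negatively correlated and have marginals at most $(1+\varepsilon)x$. Their proof combines a multiplicative-weights tree-packing algorithm, a dynamic minimum spanning tree structure, a fast tree-merging algorithm, and a recursion on contracted graphs. We give a short, complete proof whose only black box is the standard dynamic trees data structure. As a by-product we derandomize their solver for the crossing spanning tree LP.

## 1. Introduction

Let $G=(V,E)$ be a multigraph with $n$ vertices and $m$ edges. Let $\mathrm{ST}(G)$ be the convex hull of the indicator vectors $\mathbf 1_T$ of its spanning trees. Random variables $X_e\in\{0,1\}$, $e\in E$, are *negatively correlated* if for every $U\subseteq E$,

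$$\mathbb E\prod_{e\in U}X_e\le\prod_{e\in U}\mathbb E X_e\qquad\text{and}\qquad \mathbb E\prod_{e\in U}(1-X_e)\le\prod_{e\in U}(1-\mathbb E X_e).$$

We prove the main theorem of Chekuri, Quanrud and Torres [CQT, Theorem 1.7], with the logarithmic factors made explicit.

**Theorem 1.** *Given $G$, $x\in[0,1]^E$ and $\varepsilon\in(0,1/2)$, a randomized algorithm running in time $O(m\varepsilon^{-2}\log^3 n\,\log(m/\varepsilon))$ either correctly reports that $x\notin\mathrm{ST}(G)$, or outputs $X\in\{0,1\}^E$ such that*

1. *$X$ is the indicator vector of a spanning tree;*
2. *$\mathbb E X_e\le(1+\varepsilon)x_e$ for all $e$;*
3. *the $X_e$ are negatively correlated.*

*Moreover, $X$ is a swap rounding of a vector $y\in\mathrm{ST}(G)$ with $y\le(1+\varepsilon)x$.*

### Previous work

Swap rounding is due to Chekuri, Vondrák and Zenklusen [CVZ]. It takes a convex combination of trees and merges them two at a time. The only earlier proof of Theorem 1 that we know is that of [CQT]. It has three parts.

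* **Decomposing $x$.** This is imported from Chekuri and Quanrud [CQ]. They pack trees by multiplicative weights, using lazy weight updates and the dynamic minimum spanning tree structure of Holm, de Lichtenberg and Thorup [HLT].
* **Merging two trees.** This is imported from Ene and Nguyen [EN], whose algorithm takes $O(n\log^2 n)$ time.
* **Merging all the trees.** There are too many trees to spend time $n$ on each. So [CQT] recurse on the list of trees and contract the common edges in each call. This requires a contractible-forest data structure, a small-to-large analysis, edge relabelling and a two-parameter recurrence.

Quanrud's later push-relabel algorithms [Q] do not replace the first part. For real capacities they are Monte Carlo and do not output a packing.

### What is new

We replace all three parts.

* **Stacking (Section 3).** We go through the edges $O(\varepsilon^{-2}\log n)$ times and insert each edge greedily, with one path-minimum query. A one-line inequality per round shows that this decomposes $x$. We never search for a replacement edge, so [HLT] is not needed. There are no weights to update.
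* **Bisection (Lemma 6).** A binary search finds each exchange. The cost of a merge then depends on how much the two trees differ, without any contraction.
* **Sweeping (Proposition 7).** We repeatedly merge neighbouring trees in pairs. This never lengthens the encoding of the list, so one time bound covers every sweep.

Sections 2–4 are the whole proof of Theorem 1. Section 5 is a by-product. It uses stacking to give a deterministic version of the LP solver [CQT, Theorem 1.1], which the authors believed should exist [CQT, Remark 1.2].

### Sources of ideas

Putting each edge into the first forest that accepts it is classical. It underlies the forest decomposition of Nagamochi and Ibaraki [NI] and Karger's greedy packing of random samples [K]. Maintaining a tree under insertions by path-minimum queries goes back to Sleator and Tarjan [ST]. Exponential potentials are standard for packing problems, and Section 5 follows Young's method for mixed packing and covering [Y]. The balanced order of merges is from [CQT]. Binary search for one-sided matroid exchanges appears in [CLSSW].

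## 2. Preliminaries

Arithmetic operations and biased coin flips have unit cost. We assume $n\ge2$ and delete loops, which lie in no tree. If $G$ is disconnected then $\mathrm{ST}(G)$ is empty, so we assume that $G$ is connected.

**Dynamic trees** ([ST]; see [AHLT, Theorems 1 and 2, Lemma 5, §3.3] for these operations). An edge-weighted forest on $n$ vertices can be maintained with $O(\log n)$ time for each of the following:

* link two components by an edge, or cut an edge;
* test whether two vertices are connected;
* for the path between two connected vertices, return its number of edges, its $j$-th vertex, or an edge of minimum weight on it.

**Swap rounding** [CVZ]. Let $y=\sum_i\beta_i\mathbf 1_{T_i}$ be a convex combination of spanning trees. To *merge* trees $B,B'$ of weights $\beta,\beta'$, repeat the following step until $B=B'$.

> Choose $e\in B\setminus B'$ and $f\in B'\setminus B$ such that $B-e+f$ and $B'-f+e$ are both spanning trees. With probability $\beta/(\beta+\beta')$ set $B'\leftarrow B'-f+e$. Otherwise set $B\leftarrow B-e+f$.

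Each step removes exactly $e$ and $f$ from the symmetric difference $B\triangle B'$. The resulting tree replaces $B$ and $B'$ and has weight $\beta+\beta'$. As in [CQT], a *swap rounding* of $y$ performs merges, in any order, until one tree $T$ remains.

**Lemma 2** ([CVZ]). *The vector $X=\mathbf 1_T$ has mean $y$ and negatively correlated coordinates.*

*Proof.* Let $z\in[0,1]^E$ be the weighted sum of the indicator vectors of the current trees. It goes from $y$ to $X$ in a bounded number of steps. A step adds $\xi(\mathbf 1_e-\mathbf 1_f)$ to $z$, where $\xi\in\{\beta',-\beta\}$ has mean zero given the past. Hence $\mathbb E X=y$.

The products $\prod_{g\in U}z_g$ and $\prod_{g\in U}(1-z_g)$ are concave functions of $\xi$, since each is affine or is a quadratic with negative leading coefficient. By Jensen's inequality their expectations never increase. ∎

**Encoding.** We store a list of spanning trees $T_1,\dots,T_r$ by its differences $D_i=T_{i-1}\triangle T_i$, where $T_0=\emptyset$. The *length* of the encoding is $L=\sum_i|D_i|\ge n-1$.

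## 3. Decomposing $x$ by stacking

We assign intervals of the positive real line to the edges, so that the edges present at any one point form a forest.

We maintain one spanning tree $F$, in which each edge $f$ has a *height* $h(f)$. Initially $F$ is arbitrary and all heights are $0$. There is one operation, defined for $e\in E$ and $u\in[0,1]$.

> **Insert$(e,u)$.** Let $f$ be a lowest edge on the path in $F$ between the ends of $e$, and let $s=h(f)$. Give $e$ the interval $(s,s+u]$. Replace $f$ by $e$ in $F$, and set $h(e)=s+u$.

If $e\in F$, then $f=e$. An edge keeps all the intervals it has ever received. With dynamic trees an insertion takes $O(\log n)$ time.

For $t>0$, let $E_t$ contain one copy of $e$ for each interval of $e$ that contains $t$. Let $F_t=\{f\in F:h(f)\ge t\}$.

**Lemma 3.** *At all times and for all $t>0$, $E_t$ is a forest (so it has no repeated edge) with the same components as $F_t$.*

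*Proof.* Initially both are empty. Consider an insertion.

* If $t\le s$, the whole path lies in $F_t$. So $F_t$ becomes $F_t-f+e$, which has the same components, and $E_t$ is unchanged.
* If $s<t\le s+u$, then $f\notin F_t$. So the ends of $e$ lie in different components of $F_t$, and hence of $E_t$. The edge $e$ is added to both.
* If $t>s+u$, neither changes. ∎

Thus $E_t$ is a spanning tree for every $t$ up to the minimum height in $F$. It remains to make that height large.

For an edge $e\notin F$, define $h(e)$ as the minimum height on the path in $F$ between its ends. Fix $\delta\in(0,1)$, and define prices and a potential by

$$p(e)=(1-\delta)^{h(e)},\qquad \Phi=\sum_{f\in F}p(f).$$

**Lemma 4.**

* (a) *Heights never decrease, so prices never increase.*
* (b) *Insert$(e,u)$ decreases $\Phi$ by at least $\delta u\,p(e)$, where $p(e)$ is the price before the insertion.*
* (c) *$\sum_e x_e\,p(e)\ge\Phi$ for every $x\in\mathrm{ST}(G)$.*

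*Proof.* (a) We have $h(e)\ge t$ exactly when the ends of $e$ are connected in $F_t$, or equivalently in $E_t$. The set $E_t$ only grows.

(b) The decrease is $p(e)\,(1-(1-\delta)^u)$, and $(1-\delta)^u\le1-\delta u$ for $u\in[0,1]$.

(c) Every edge is at least as expensive as each edge on its path in $F$. So $F$ is a minimum spanning tree for $p$. Every spanning tree therefore has price at least $\Phi$, and so does every convex combination of spanning trees. ∎

**Proposition 5.** *In deterministic time $O(m\varepsilon^{-2}\log n\,\log(m/\varepsilon))$ one can either correctly report that $x\notin\mathrm{ST}(G)$, or find a convex combination of spanning trees $y=\sum_{i=1}^r\beta_i\mathbf 1_{T_i}\le(1+\varepsilon)x$, encoded with $r,L=O(m\varepsilon^{-2}\log n)$.*

*Proof.* Let $\delta=\varepsilon/4$ and $R=\lceil2\delta^{-2}\ln n\rceil$. The algorithm is:

> Repeat $R$ times: for each $e\in E$, call Insert$(e,x_e)$.

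Let $H$ be the final minimum height in $F$.

Suppose $x\in\mathrm{ST}(G)$. Consider one round. Let $\Phi$ be the potential at its start, and let $\Phi'$ and $p'$ be the potential and prices at its end. By Lemma 4,

$$\Phi-\Phi'\ \ge\ \delta\sum_e x_e\,p'(e)\ \ge\ \delta\,\Phi'.$$

So each round divides the potential by at least $1+\delta$. It starts at $n-1$, so at the end $(1-\delta)^H\le n(1+\delta)^{-R}$. Taking logarithms,

$$\frac{\delta H}{1-\delta}\ \ge\ H\ln\frac1{1-\delta}\ \ge\ R\Big(\delta-\frac{\delta^2}2\Big)-\ln n\ \ge\ R\delta(1-\delta).$$

Hence $H\ge(1-\delta)^2R\ge R/(1+\varepsilon)$. So if $H<R/(1+\varepsilon)$, we correctly report that $x\notin\mathrm{ST}(G)$.

Otherwise let

$$y=\frac1H\int_0^H\mathbf 1_{E_t}\,dt .$$

By Lemma 3 this is an average of spanning trees. The intervals of $e$ have total length $Rx_e$, so $y_e\le Rx_e/H\le(1+\varepsilon)x_e$.

To encode $y$, sort the distinct interval endpoints in $[0,H]$ as $0=t_0<\dots<t_r=H$. On $(t_{i-1},t_i]$ the set $E_t$ is a fixed tree $T_i$, which gets weight $\beta_i=(t_i-t_{i-1})/H$. The difference $D_i$ consists of the edges with an odd number of interval endpoints at $t_{i-1}$. There are $2mR$ endpoints in all, so $r,L\le2mR$. The insertions and the sorting take $O(mR\log(mR))$ time. ∎

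## 4. Rounding by sweeps

**Lemma 6.** *If spanning trees $B,B'$ are held in two dynamic trees structures and $D=B\triangle B'$ is given, they can be merged in $O(|D|\log^2n)$ time.*

*Proof.* Take the edges $e\in B\setminus B'$ one at a time. Temporarily cut $e$ from $B$. This splits $V$ into two sides, and one connectivity query gives the side of any vertex.

The path in $B'$ between the ends of $e$ starts on one side and ends on the other. Query its middle vertex, keep a half whose ends are on different sides, and repeat. After $O(\log n)$ queries we have an edge $f$ of the path that joins the two sides.

Since $f$ joins the sides, $B-e+f$ is a spanning tree. Since $f$ is on the path, $B'-f+e$ is a spanning tree. Also $f\notin B$, because the only edge of $B$ joining the sides is $e$, and $e\notin B'$. So we restore $e$ and perform the merge step on $e$ and $f$, with one cut and one link. ∎

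**Proposition 7** (cf. [CQT, Theorem 3.4]). *A convex combination of $r$ spanning trees with an encoding of length $L$ can be swap rounded in $O(r+L\log^2n\,\log 2r)$ time.*

*Proof.* A *sweep* merges $T_{2i-1}$ with $T_{2i}$ into a tree $S_i$, for $i=1,2,\dots$ in turn, and replaces the list by $S_1,S_2,\dots$. If the list has odd size, first append a copy of its last tree with weight $0$. After $\lceil\log_2r\rceil$ sweeps one tree remains. It suffices to show that a sweep does not increase $L$, and that it takes time $O(L\log^2n)$ plus $O(1)$ per tree.

In the $i$-th merge, each edge of $D_{2i}$ is changed in exactly one of the two trees, and no other edge is changed. So the merge partitions $D_{2i}$ into

$$P_i=T_{2i-1}\triangle S_i\qquad\text{and}\qquad Q_i=S_i\triangle T_{2i}.$$

We record these sets during the merge. With $S_0=Q_0=\emptyset$, the new differences are

$$S_{i-1}\triangle S_i\ =\ Q_{i-1}\,\triangle\,D_{2i-1}\,\triangle\,P_i .$$

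Their total size is at most $\sum_i(|Q_{i-1}|+|D_{2i-1}|+|P_i|)\le L$, and this formula computes them in linear time.

To carry out the sweep, use two dynamic trees structures, initially empty. Before the $i$-th merge both hold $S_{i-1}$. Apply the difference $Q_{i-1}$ and then $D_{2i-1}$ to both, and apply $D_{2i}$ to the second. For each difference, do the cuts before the links. The structures now hold $T_{2i-1}$ and $T_{2i}$. Merge them by Lemma 6, after which both hold $S_i$. In total the sweep uses $O(L)$ links and cuts between merges, and $O(L\log^2n)$ time in merges. ∎

**Proof of Theorem 1.** Run Proposition 5. If it does not report $x\notin\mathrm{ST}(G)$, it returns a deterministic vector $y\le(1+\varepsilon)x$ as a convex combination with $r,L=O(m\varepsilon^{-2}\log n)$. Proposition 7 swap rounds $y$ in time $O(m\varepsilon^{-2}\log^3n\,\log(m/\varepsilon))$. The result is a spanning tree, and Lemma 2 gives properties 2 and 3. ∎

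## 5. By-product: a deterministic LP solver

The next theorem is [CQT, Theorem 1.1] with a deterministic algorithm in place of a randomized one. In this section exponentiation also has unit cost.

**Theorem 8.** *Consider $\mathrm{OPT}=\min\{c^{\mathsf T}x: Ax\le b,\ x\in\mathrm{ST}(G)\}$, where $A\ge0$, $b>0$ and $c\ge0$. Let $N$ be the maximum of $m$ and the number of nonzeros of $A$, and let $\varepsilon\in(0,1/2]$. In deterministic time $\tilde O(N/\varepsilon^2)$ one can either correctly report infeasibility, or find $y\in\mathrm{ST}(G)$ with $Ay\le(1+\varepsilon)b$ and $c^{\mathsf T}y\le(1+\varepsilon)\mathrm{OPT}$.*

*Proof.* We first ignore costs. Scale the rows so that $b=\mathbf 1$, and delete zero rows. We may assume that $k\ge1$ rows remain. Put $\delta=\varepsilon/6$ and $K=\delta^{-2}\ln(kn^2)$.

Redefine $p(e)$ to be $0$ when $h(e)\ge K$. Lemma 4 still holds, because price is still a nonincreasing function of height, and raising a height by $u$ still multiplies the price by at most $(1-\delta)^u$.

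Let $z_e$ be the total length of the intervals of $e$, and set

$$w_i=(1+\delta)^{(Az)_i},\qquad\Psi=\sum_iw_i,\qquad q(e)=\sum_iA_{ie}w_i,\qquad u_e=\frac1{\max\{1,\max_iA_{ie}\}}.$$

Three facts mirror Lemma 4.

* (a′) $q(e)$ never decreases.
* (b′) Insert$(e,u_e)$ increases $\Psi$ by at most $\delta u_e\,q(e)$, since $(1+\delta)^a\le1+\delta a$ for $a\in[0,1]$.
* (c′) $\sum_ex_e\,q(e)\le\Psi$ whenever $Ax\le\mathbf 1$.

The algorithm is:

> Repeat $\lceil3K\rceil$ times: for each $e\in E$, while $q(e)\,\Phi<(1+\delta)\,p(e)\,\Psi$, call Insert$(e,u_e)$.

Once $\Phi=0$, all prices are $0$ and no further insertion occurs.

**The constraints hold approximately.** For an insertion, let $a=\delta u_e\,p(e)/\Phi$. The insertion multiplies $\Phi$ by at most $\exp(-a)$. By the loop condition and (b′), it multiplies $\Psi$ by at most $\exp((1+\delta)a)$. So $\Psi\Phi^{1+\delta}$ never increases, and it starts below $kn^2$. While $\Phi>0$ we have $\Phi\ge(1-\delta)^K$, and therefore

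$$\ln\frac1\Phi\le\frac{\delta K}{1-\delta},\qquad \ln\Psi\le\delta^2K+\frac{(1+\delta)\,\delta K}{1-\delta}\le(1+4\delta)\,\delta K.\tag{1}$$

Since $\ln(1+\delta)\ge\delta/(1+\delta)$, this gives $(Az)_i\le(1+\delta)(1+4\delta)K$. The insertion that makes $\Phi=0$ adds at most $1\le\delta^2K$ to each row. So $Az\le(1+\varepsilon)K\mathbf 1$ throughout.

If $\Phi$ reaches $0$, all heights are at least $K$. Then $y=\frac1K\int_0^K\mathbf 1_{E_t}\,dt$ lies in $\mathrm{ST}(G)$ and satisfies $y\le z/K$. We output it.

**If the LP is feasible, $\Phi$ reaches $0$.** The ratio $\Psi/\Phi$ never decreases. Suppose that a round starts with ratio $\lambda$ and ends with $\Phi>0$. When the round leaves $e$, we have $q(e)\ge(1+\delta)\lambda\,p(e)$. By (a) and (a′) this remains true. So at the end of the round, for any feasible $x$,

$$\Psi\ \ge\ \sum_ex_e\,q(e)\ \ge\ (1+\delta)\lambda\sum_ex_e\,p(e)\ \ge\ (1+\delta)\lambda\,\Phi .$$

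Thus each such round multiplies the ratio by at least $1+\delta$. The ratio starts above $1/n\ge\exp(-\delta^2K)$. By (1) and $\delta\le1/12$, the number of such rounds is at most $(1+\delta)\big(1+5\delta+\frac1{1-\delta}\big)K<3K$. So if $\Phi>0$ at the end, we correctly report infeasibility.

**Time.** If $u_e=1$, an insertion of $e$ requires $h(e)<K$ and raises $h(e)$ by $1$. If $u_e<1$, it raises a fixed coordinate of $Az$ by $1$. So each edge is inserted and tested $O(K)$ times. A test or insertion takes time $O(\log n+N_e)$, where $N_e$ counts the nonzeros in column $e$. The total is $O(K(m\log n+N))=\tilde O(N/\varepsilon^2)$.

**Costs.** Let $\eta=\varepsilon/4$. To *try* a budget $\tau$, run the algorithm above with accuracy $\eta$ on the constraints $Ax\le b/(1-\eta)$ and $c^{\mathsf T}x\le\tau$. For $\tau=0$, impose the last constraint by deleting the edges of positive cost. The *candidate* budgets are the $\tilde O(m/\eta)$ numbers $c_e(1+\eta)^j$ with $e\in E$, $j\in\mathbb Z$ and $\eta\le(1+\eta)^j\le2n$.

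Suppose the LP is feasible, and write an optimal $x$ as a convex combination of trees. By Markov's inequality, the trees costing more than $\mathrm{OPT}/\eta$ have total weight at most $\eta$. Drop them and renormalize to get $x'\in\mathrm{ST}(G)$ with $x'\le x/(1-\eta)$. Let $\gamma\le\mathrm{OPT}/\eta$ be the largest edge cost in the support of $x'$. Then

$$\tau_0=\min\{n\gamma,\ \mathrm{OPT}/(1-\eta)\}$$

is at least $c^{\mathsf T}x'$ and lies in $[\eta\gamma,n\gamma]$. So some candidate $\tau^*$ lies in $[\tau_0,(1+\eta)\tau_0]$, and every budget $\tau\ge\tau^*$ succeeds.

If the largest candidate fails, we may therefore report infeasibility. Otherwise, binary search over the sorted candidates finds a successful one that is either the smallest or has a failing predecessor. If the LP is feasible, this candidate is at most $\tau^*$; if not, $\mathrm{OPT}=\infty$. Its solution satisfies

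$$Ay\le\frac{1+\eta}{1-\eta}\,b\le(1+\varepsilon)b,\qquad c^{\mathsf T}y\le\frac{(1+\eta)^2}{1-\eta}\,\mathrm{OPT}\le(1+\varepsilon)\mathrm{OPT}.\qquad∎$$
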